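# Nucleation of the ideal glass in the spherical Blume–Capel p-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Langevin dynamics of the spherical Blume–Capel spin-glass with $p\ge3$ is studied on time scales exponential in the size $N$, starting from the dilute paramagnet. In an explicit part of the coexistence region we prove that the nucleation time is $e^{N\Delta+o(N)}$ and compute $\Delta$. The critical nucleus has a glass transition of its own, located on the thermodynamically unstable continuation of the static line. On one side of this line the nucleus belongs to a glassy state of zero complexity. On the other side it is orthogonal to all such states. At low temperature we also follow its growth and show that the first glass formed is the ideal one. For every $p\ge3$ we further prove that the first order line is unique, and that the dynamic and static lines can be inverted only where the dynamic solution has negative compressibility.

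## 1. Introduction

A mean-field glass has exponentially many metastable states. Below the Kauzmann temperature its thermodynamics is governed by the deepest ones, whose configurational entropy, or complexity, vanishes. These form the ideal glass. A quench does not reach them, because it is arrested at a higher energy.

Ferrari and Leuzzi [1] added holes to the spherical $p$-spin model [2]. Their replica solution has a random first order transition, a first order transition with a density jump, and a regime where the static and dynamic lines are inverted. From the inversion they inferred that the zero-complexity glass can be reached dynamically from the paramagnet. Rainone, Ferrari, Paoluzzi and Leuzzi [3] then solved the mode coupling equations. They found that an arrest line precedes the inversion, and that arrest without complexity requires an atypically dense initial condition. At $N=\infty$ the dilute paramagnet never decays, so neither work determines what it turns into.

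That is a question about activated dynamics. In the ordinary $p$-spin model, activation has been studied by instanton methods [4]. The rigorous results we know of bound the relaxation time without fixing its exponential rate at a given temperature [5]. An exact rate is known for the spiked matrix model, whose Hamiltonian is quadratic [6].

How long does the dilute paramagnet survive, and which glass does it nucleate? In this work we answer both questions in an explicit region of the phase diagram. The ideal glass turns out to be accessible, as proposed in [1], but through a different mechanism. The state is selected by the effective temperature at the top of the density barrier, which can lie below the Kauzmann temperature.

The main step is an explicit random path from the paramagnet over the barrier. It makes mixing estimates in the glass phase unnecessary.

## 2. Model

Let $p\ge3$, let $S$ be the sphere of radius $\sqrt N$ in $\mathbb R^N$, and put $R(x,y)=x\cdot y/N$. With independent standard Gaussian couplings, define

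$$H(s)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}s_{i_1}\cdots s_{i_p}.$$

A configuration is a pair $(\sigma,\tau)\in S\times S$. Its spin is $s=(\sigma+\tau)/2$ and its density is $d=|s|^2/N$. The Hamiltonian is

$$\beta\mathcal H=-\beta H(s)+N\mu d,\qquad \mu=\beta D-\log 2r,\qquad \beta=1/T,$$

where $D$ is the crystal field and $r$ the degeneracy ratio. This is the model of [1] in the usual rotation invariant form, with repeated indices kept. Our $T$ and $D$ are $\sqrt2$ times those of [1].

We write $Z(A)=\int_Ae^{-\beta\mathcal H}$, integrating against the uniform probability. The dynamics is the diffusion on $S\times S$ with generator

$$\mathcal L=\nabla^2-\beta\nabla\mathcal H\cdot\nabla .$$

"With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$, over the disorder, the initial condition and the noise. Constants $c,C>0$ do not depend on $N$. We use the standard fact that w.h.p. the $j$-th derivative of $H$ has operator norm at most $CN^{1-j/2}$ on the ball of radius $\sqrt N$, for $0\le j\le3$.

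## 3. Free energy and order parameters

Let $G_b\propto e^{bH}$ be the Gibbs measure of the ordinary model on $S$. Put $F(b)=\lim N^{-1}\log\int_Se^{bH}$ and $E_0=\lim N^{-1}\max_SH$. The following solution was derived in [2, 7] and is proved in this form in [8, Theorems 1 and 2].

Let $q_s>(p-2)/(p-1)$ be the root in $(0,1)$ of $p(1-q)\log(1-q)+pq-(p-1)q^2=0$. For $p=3$, $q_s\simeq0.645$. Then

$$z^2=\frac{1-q_s}{p},\qquad \kappa=p(p-1)z^2<1,\qquad E_0=\frac{1+\kappa}{pz},\qquad b_s=\frac{z\,q_s^{1-p/2}}{1-q_s}.$$

For $b\le b_s$, $F=b^2/2$. For $b\ge b_s$, let $q=q_b$ be the larger root of $bq^{p/2-1}(1-q)=z$. Then

$$F=bE_0q^{p/2}+\tfrac12\log(1-q)+\tfrac12b^2\xi_q(1),\tag{1}$$

where $\xi_q(t)=(q+(1-q)t)^p-q^p-pq^{p-1}(1-q)t$. The function $F$ is convex and $C^1$, and $F'\to E_0$ as $b\to\infty$. In particular $H/N$ concentrates at $F'(b)$ under $G_b$.

Put $w=bF'(b)$. For $b\ge b_s$ let $\theta=(1-q_b)/q_b$, which decreases from $\theta_s<1/(p-2)$ to zero. The right side of (1) is stationary in $q$, so

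$$b^2=\frac{z^2(1+\theta)^p}{\theta^2},\qquad w=\frac{1+\kappa}{p\theta}+k=b^2-\frac{z^2}{\theta^2}\Big(1-\frac\theta{\theta_s}\Big),\tag{2}$$

where $k=b^2\xi_q(1)=z^2\sum_{j\ge2}\binom pj\theta^{j-2}\ge\kappa/2$.

The dynamic inverse temperature $b_d<b_s$ is given by

$$b_d^2=\frac{(p-1)^{p-1}}{p\,(p-2)^{p-2}}\ \ge\ \frac{2(p-1)}p\ \ge\ \frac43.\tag{3}$$

Glassy states are labelled by the local maxima of $H$ on $S$ [7]. Let $\mathcal C_\epsilon$ be the set of those with $H\ge N(E_0-\epsilon)$. By [9], w.h.p.

$$|\mathcal C_\epsilon|\le e^{C\epsilon N}.\tag{4}$$

A state has *zero complexity* if, for every $\epsilon>0$, it belongs to $\mathcal C_\epsilon$ w.h.p.

Now write $s=\sqrt d\,x$ with $x\in S$. Under the uniform measure, $x$ is uniform and independent of $d$, whose law is proportional to $[d(1-d)]^{(N-3)/2}$. Since $H$ is homogeneous, the Gibbs law of $x$ given $d$ is $G_b$ with the *effective inverse temperature*

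$$b=b(d)=\beta d^{p/2}.$$

By convexity, the convergence to $F$ is locally uniform. Laplace's method then gives $N^{-1}\log Z(d\in I)\to\sup_I\psi$ for every interval $I$ of positive length, where

$$\psi(d)=g(d)-\mu d,\qquad g(d)=\tfrac12\log[4d(1-d)]+F(\beta d^{p/2}).\tag{5}$$

With $u=d/(1-d)$ and $K(b)=\frac{p^2}2bw'-pw$, we have

$$2d\,g'=1-u+pw,\qquad 2d^2g''=K-1-u^2.\tag{6}$$

At a stationary point of $\psi$, the compressibility has the sign of $-g''$.

## 4. Static results

For $T<1/b_s$, the dynamic and static lines are

$$D_{d,s}(T)=T\,[\,g'(d_{d,s})+\log2r\,],\qquad d_{d,s}=(b_{d,s}T)^{2/p}.$$

These are the $m=1$ lines of [1].

Let $u_A$ be the positive root of $2u^3=(p-2)u^2+p$, which satisfies $u_A<p/2$. Put $d_A=u_A/(1+u_A)$ and $T_A^2=p(p-1)d_A^p/(1+u_A^2)$.

**Theorem 1.**

(a) *The set $\{g''>0\}$ is empty for $T\ge T_A$. For $T<T_A$ it is a single interval containing $d_A$, and $b<1$ up to its left endpoint.*

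(b) *If $D_s(T)\ge D_d(T)$, then $g''(d_d)>0$.*

*Proof.* Appendix A shows that $K/b^2$ is non-increasing, that it equals $p(p-1)$ for $b<b_s$, and that $K>1+u_A^2$ for $b\ge b_s$. By (6), $g''>0$ exactly when

$$\frac{K}{1+u^2}=\beta^2\,\frac K{b^2}\,\frac{d^p}{1+u^2}>1 .$$

The last factor increases up to $d_A$ and then decreases to zero. So the ratio strictly decreases on $[d_A,1)$. On $(0,d_A]$ it increases while $b<b_s$, and it exceeds one once $b\ge b_s$. Hence $\{g''>0\}$ is an interval. It is nonempty exactly when it contains $d_A$, that is, when $T<T_A$. Up to its left endpoint, $p(p-1)b^2\le1+p^2/4$, so $b<1$.

If $g'(d_s)\ge g'(d_d)$, the interval meets $(d_d,d_s)$. Its left endpoint has $b<1<b_d$, so the interval contains $d_d$. ∎

Thus, for each $T<T_A$, the equilibrium density jumps at exactly one value $D_c(T)$. Between the two spinodals, $\psi$ has exactly three stationary points

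$$d_-<d_\dagger<d_+ .$$

They are the dilute paramagnet, the top of the free energy barrier, and the dense phase.

Part (b) says that wherever the two lines are inverted, the dynamic solution is the unstable point $d_\dagger$. This agrees with the numerical findings of [1, 3] for $p=3$. We now show that $d_\dagger$ controls the dynamics.

## 5. Dynamic results

We start the dynamics in the dilute paramagnet, that is, from the measure $\nu$ obtained by conditioning the Gibbs measure on $d<d_\dagger$. A dagger denotes evaluation at $d_\dagger$. Put

$$\Delta=\psi(d_-)-\psi(d_\dagger),$$

which is explicit through (1) and (5). We assume

$$b_\dagger\ge b_d,\qquad u_\dagger^2\le\tfrac12p(p-2)(w_\dagger-1).\tag{7}$$

**Theorem 2.** *Assume (7). Fix $d_1>d_\dagger$ close enough to $d_\dagger$, and let $t_1$ be the first time at which the density equals $d_1$. Call $t\le t_1$ a crossing time if $d_t=d_\dagger$.*

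(a) *$N^{-1}\log t_1\to\Delta$ in probability.*

(b) *Let $b_\dagger>b_s$ and $\epsilon>0$. W.h.p., at every crossing time there is $y\in\mathcal C_\epsilon$ with $|R(x_t,y)-\sqrt{q_\dagger}|\le\epsilon$.*

(c) *Let $b_\dagger<b_s$ and $\epsilon>0$. There is $\epsilon'>0$ such that w.h.p., at every crossing time, $|R(x_t,y)|\le\epsilon$ for all $y\in\mathcal C_{\epsilon'}$.*

**Corollary.** *Fix $r$ and $0<\bar D<pE_0/2$. For all small $T$, Theorem 2 applies whenever $D_d(T)\le D\le\bar D$. Case (b) holds for $D>D_s(T)$, and case (c) for $D<D_s(T)$.*

*Proof.* Choose $\bar d<1$ with $\frac p2E_0\bar d^{\,p/2-1}>\bar D$. For $d\ge d_d$, convexity of $F$ gives $w\ge b\,b_d$. By (3),

$$\tfrac12p(p-2)(w-1)\ge\tfrac12(d/d_d)^{p/2}.$$

This exceeds $u^2$ for $d\le2/5$. For small $T$ it also does so on $[2/5,\bar d]$, because $d_d\to0$. So (7) holds at every point of $[d_d,\bar d]$.

Convexity also gives $K\ge\frac12p(p-2)w$, hence $g''>0$ on this interval. Finally, $Tg'(\bar d)\to\frac p2E_0\bar d^{\,p/2-1}$. Therefore $d_\dagger$ lies in $[d_d,\bar d]$, increases with $D$, and equals $d_s$ at $D=D_s(T)$. ∎

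As $T\to0$, $T\psi$ tends to $\varphi(d)=E_0d^{p/2}-Dd$. Hence $D_c\to E_0<pE_0/2$, while $D_{d,s}=O(T^{1-2/p})$. At low temperature the Corollary therefore covers the whole stable glass phase to the right of the dynamic line. At fixed $D$,

$$T\Delta\to\Big(1-\frac2p\Big)D\,d_*,\qquad d_*=\Big(\frac{2D}{pE_0}\Big)^{2/(p-2)}.$$

The region (7) also contains the first order point reported in [1] for $p=3$, $r=1$, which in their units is $T=0.142$, $D=1$. There $\mu\simeq6.35$, $d_s\simeq0.389$ and $g'(d_s)\simeq6.09$. The bound $w\ge b\,b_s$ gives $g'(1/2)>6.37$, and it gives (7) on $[d_s,1/2]$. So case (b) applies.

At low temperature we can also identify the glass into which the nucleus grows.

**Theorem 3.** *Fix $r$, $0<D<pE_0/2$ and $\epsilon>0$. There are $d_1,C,T_0$ such that, for each $T<T_0$, Theorem 2(a) holds and the following is true for some $c>0$. W.h.p. there is a zero-complexity state $y$ with*

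$$d_t\ge1-CT,\qquad R(x_t,y)\ge1-\epsilon\qquad\text{for all }t\in[t_1+1,\;t_1+e^{cN}].$$

### 5.1. Sets that are not visited

**Lemma 1.** *Let $A\subset S\times S$ depend on the disorder, and let $A^+$ be its neighbourhood of radius one. W.h.p. over the disorder, the probability of visiting $A$ before time $t\ge1$ is at most*

$$2N^3t\,\Big[\frac{Z(A^+)}{Z(d<d_\dagger)}+e^{-cN^2}\Big].$$

*Proof.* Since $Z$ is invariant, the law of the process at any time is at most $Z/Z(d<d_\dagger)$. Apply this on a time grid of spacing $N^{-3}$. The drift has norm $O(\sqrt N)$, and the martingale part of each coordinate has quadratic variation at most $2N^{-3}$ per step. So a displacement larger than one within a step has probability at most $e^{-cN^2}$. ∎

Taking $A=\{d=d_\dagger\}$ gives the lower bound in Theorem 2(a).

### 5.2. Nucleation time

For the upper bound we must show that the barriers in the variable $x$ add nothing to $\Delta$. We use the path method for Dirichlet forms [10], with the following path.

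**Lemma 2.** *For every $\epsilon>0$, w.h.p. there are a random path $(X_a)_{0\le a\le1}$ in $S\times S$ with $X_0\sim\nu$, and an event $\mathcal A$ of probability $1-o(1)$, with the following properties. On $\mathcal A$ the path has speed at most $C\sqrt N$ and ends in $\{d\ge d_1\}$. For every $a$,*

$$\Pr(X_a\in\cdot\,,\ \mathcal A)\le e^{-N(\psi_\dagger-\epsilon)}Z(\cdot).$$

*Proof.* It suffices to construct the spin $s$. To lift it, put $\sigma,\tau=s\pm\sqrt{1-d}\,x'$, where $x'\in S$ is the normalized projection on $s^\perp$ of one independent Gaussian vector. Given $s$, the vector $x'$ is then uniform, as it is under $Z$. Our path $s$ stays in a three-dimensional subspace, with $d$ away from $0$ and $1$. So the lift changes the speed by a bounded factor, with probability $1-o(1)$.

Let $V(v)=(2\pi ev)^{N/2}$. Up to a factor $e^{o(N)}$, this is the volume of the ball of radius $\sqrt{Nv}$. Under $Z$, the spin has Lebesgue density

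$$V(1)^{-1}\exp\big\{\tfrac N2\log[4(1-d)]-N\mu d+\beta H(s)+o(N)\big\}.$$

Suppose that, on $\mathcal A$, a random spin has $|s|^2/N=d+o(1)$, has $\beta H(s)/N\ge E-o(1)$, and has Lebesgue density at most $e^{o(N)}/V(v)$. Then its law on $\mathcal A$ is at most $e^{-N\Psi+o(N)}Z$, where

$$\Psi=\tfrac12\log[4v(1-d)]-\mu d+E.\tag{8}$$

We must keep $\Psi\ge\psi_\dagger$ up to an arbitrarily small error.

Let $\gamma$ be a standard Gaussian vector. Let $Y$ be independent of $\gamma$ given the disorder, with $|Y|=O(\sqrt N)$. Then, uniformly for bounded $a_1,a_2$,

$$H(a_1Y+a_2\gamma)=a_1^pH(Y)+o(N)\quad\text{in probability.}\tag{9}$$

Indeed, the mean over $\gamma$ is $\sum_j\frac{a_2^{2j}}{2^jj!}\big((\nabla^2)^jH\big)(a_1Y)$, with the Euclidean Laplacian. For $j\ge1$, $(\nabla^2)^jH$ is a homogeneous Gaussian polynomial with variance $O(N^{1-j})$ on $S$. A net argument bounds its supremum by $O(N^{1-j/2})$. Gaussian concentration in $\gamma$ and the derivative bounds then give (9).

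The path has three legs.

*First leg.* Take $s_0\sim\nu$ and

$$s=s_0\cos\vartheta+\sqrt{d_-}\,\gamma\sin\vartheta,\qquad 0\le\vartheta\le\pi/2.$$

Write $b_-=b(d_-)<1$. On the event that $s_0$ has typical norm and energy, its law is at most $e^{Nb_-^2/2+o(N)}$ times that of $\sqrt{d_-}\,\gamma$. The rotation preserves this bound. So we may take $d=d_-$, $v=d_-e^{-b_-^2}$ and $E=0$, which gives

$$\Psi=\psi(d_-)-b_-^2 .$$

*Second leg.* Take $s=\sqrt d\,\gamma$, and move $d$ from $d_-$ to the starting value of the third leg. Here $v=d$ and $E=0$. Then $\Psi$ is concave in $d$, so it is controlled by the other two legs.

*Third leg.* Draw $x$ from $G_{b_\dagger}$, conditioned on $H(x)/N=F'(b_\dagger)+o(1)$. Let $Y$ be $x$ times an independent factor, uniform on $[1,1+1/N]$. The Lebesgue density of $Y$ is at most $e^{o(N)}/V(\omega)$, where

$$\omega=e^{2(F(b_\dagger)-w_\dagger)}\le1.$$

For a small $\eta_0>0$ and $0\le\lambda\le d_1/d_\dagger$, put

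$$s_\lambda=\sqrt{d_\dagger}\,\big(\sqrt\lambda\,Y+\sqrt{\omega\eta}\,\gamma\big),\qquad \eta=(\tfrac23-\lambda)_++\eta_0 .$$

With $\sqrt\lambda$ as parameter, the speed is $O(\sqrt N)$. We claim that (8) applies with

$$d=d_\dagger(\lambda+\omega\eta),\qquad E=w_\dagger\lambda^{p/2},\qquad v=(1-\eta_0)\,d_\dagger\,\omega(\lambda+\eta).\tag{10}$$

The values of $d$ and $E$ follow from the law of large numbers and (9). In particular the path ends beyond $d_1$.

For $v$ we use the rearrangement approach to the entropy power inequality [11]. Let $f_\lambda$ be the probability density of $s_\lambda$. The set $B=\{f_\lambda>1/V(v)\}$ has volume at most $V(v)$. By the Riesz rearrangement inequality and the bathtub principle [12], $\Pr(s_\lambda\in B)$ can only increase under two replacements: $B$ by the centred ball of volume $V(v)$, and $Y$ by a uniform point of the centred ball of volume $e^{-o(N)}V(\omega)$. After these replacements, $|s_\lambda|^2/N$ concentrates exponentially at $v/(1-\eta_0)$. Hence $\Pr(s_\lambda\in B)\le e^{-cN}$, uniformly in $\lambda$.

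Since $\eta\ge\eta_0$, the function $\log f_\lambda(s)$ is Lipschitz in $(\sqrt\lambda,s)$ for $|s|=O(\sqrt N)$, with a constant polynomial in $N$. A union bound over a polynomial grid therefore gives $f_\lambda(s_\lambda)\le2/V(v)$ for all $\lambda$ at once, with probability $1-o(1)$. We include this event in $\mathcal A$, and the claim follows.

Appendix B proves that, for $\eta_0=0$ and $d_1$ close to $d_\dagger$,

$$\Psi\ge\psi_\dagger\ \text{ on the third leg},\qquad\qquad \Delta>b_-^2 .\tag{11}$$

The second inequality handles the first leg. Taking $\eta_0$ small completes the proof. ∎

*Upper bound in Theorem 2(a).* Choose $d_1$ so that (11) holds and $\psi\le\psi(d_-)$ on $[d_\dagger,d_1]$. Let $f(X)$ be the probability that $t_1>t$ when starting from $X$, with $f=0$ on $\{d\ge d_1\}$. The spectral theorem for the killed process gives

$$\int|\nabla f|^2\,dZ\le\frac{Z(d<d_1)}t=\frac{e^{N\psi(d_-)+o(N)}}t .$$

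On $\mathcal A$ we have $f(X_1)=0$, so $f(X_0)^2\le CN\int_0^1|\nabla f(X_a)|^2da$. Averaging and using Lemma 2,

$$\Pr(t_1>t)=\mathbb Ef(X_0)\le o(1)+\big(e^{N(\Delta+\epsilon)+o(N)}/t\big)^{1/2}.$$

This vanishes for $t=e^{N(\Delta+2\epsilon)}$. ∎

Combining this bound with Lemma 1 gives a selection rule. For any $c>0$,

$$Z(A^+)\le e^{N(\psi_\dagger-c)}\quad\Longrightarrow\quad\text{w.h.p. }A\text{ is not visited up to }t_1.\tag{12}$$

### 5.3. Complexity of the nucleus

Let $\mathcal B_\epsilon$ be the set of $x\in S$ such that $|R(x,y)-\sqrt{q_b}|\le\epsilon$ for some $y\in\mathcal C_\epsilon$. Subag proved that $G_b$ concentrates on such bands for large $b$ [13]. Appendix C deduces the version we need from his TAP theory [14].

**Lemma 3.** *Let $\epsilon>0$. There is $c>0$ such that w.h.p.:*

(i) *if $b<b_s$, then $G_b(R(x,v)\ge\epsilon)\le e^{-cN}$ for all $v\in S$;*

(ii) *if $b>b_s$, then $G_b(S\setminus\mathcal B_\epsilon)\le e^{-cN}$.*

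*Proof of Theorem 2(b), (c).* Within distance one of $\{d=d_\dagger\}$ we have $b=b_\dagger+O(N^{-1/2})$. There $G_b$ and $G_{b_\dagger}$ differ by a factor $e^{o(N)}$.

For (b), take $A=\{d=d_\dagger,\ x\notin\mathcal B_\epsilon\}$. Lemma 3(ii), applied with $\epsilon/2$, verifies the hypothesis of (12).

For (c), take $A=\{d=d_\dagger,\ \max_{y\in\mathcal C_{\epsilon'}}|R(x,y)|>\epsilon\}$. By Lemma 3(i) and (4),

$$Z(A^+)\le e^{N(\psi_\dagger-c+C\epsilon'+o(1))}.$$

So (12) applies for small $\epsilon'$. ∎

### 5.4. Growth of the nucleus

*Proof of Theorem 3.* As $T\to0$, $d_\dagger$ tends to the minimum point $d_*$ of $\varphi$, where $\varphi(d_*)<0$. Also $T\psi(d_-)\to0$, $w_\dagger\to\infty$ and $q_\dagger\to1$.

Put $d_1=d_*+2\delta$ and $\alpha=c_1\delta$. Here $c_1$ is so small that, for all small $\delta$,

$$\tfrac p2(E_0-3\alpha)(d_*+\delta)^{p/2-1}>D.\tag{13}$$

For small $\delta$ and then small $T$, we have $\psi<\psi(d_-)$ on $[d_\dagger,d_1]$. Moreover (11) holds for this $d_1$, because $w_\dagger\to\infty$ (see Appendix B). So Theorem 2 applies.

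*Up to time $t_1$.* Write $h=H(x)/N$. At the last crossing time, Theorem 2(b) provides a zero-complexity state $y$ with $R(x,y)$ close to one. For small $T$, the point $x$ then lies in the connected component of $\{h\ge E_0-\alpha\}$ that contains $y$.

Let $A=\{d_\dagger\le d\le d_1,\ h\le E_0-\alpha\}$. Bounding the Boltzmann weight by its maximum gives

$$\frac TN\log Z(A^+)\le\varphi(d_*)+O(\delta^2)-\alpha d_*^{p/2}+o(1),$$

where $o(1)$ vanishes as $N\to\infty$ and then $T\to0$. This is below $T\psi_\dagger$ for small $\delta$ and $T$. By (12), $x$ stays in the same component up to $t_1$.

*After time $t_1$.* The gradients of $d$ and $h$ on $S\times S$ are orthogonal. They satisfy

$$|\nabla d|^2=\frac{2d(1-d)}N,\qquad |\nabla h|^2\ge\frac{|\nabla_SH|^2}{2N^2},$$

where $\nabla_S$ is the gradient on $S$. Therefore, for $d\ge d_*$,

$$\mathcal Ld=\Big(1-\frac1N\Big)(1-2d)+2d(1-d)\Big(\frac p2\beta d^{p/2-1}h-\mu\Big),\qquad \mathcal Lh\ge\frac{b}{2N}|\nabla_SH|^2-C,$$

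with $C$ independent of $T$.

Stop the process when $d=d_*+\delta$ or $h=E_0-3\alpha$. By Appendix C.1, until then $|x-y|\le C\sqrt{\alpha N}$, and $|\nabla_SH|^2\ge c\alpha N$ whenever $h\le E_0-2\alpha$. For small $T$ and a large constant $C_1$ we obtain:

- $\mathcal Lh\ge1$ whenever $h\le E_0-2\alpha$;
- $\mathcal Ld\ge1$ whenever $d\le1-C_1T$, by (13).

Both martingale parts have quadratic variation $O(1/N)$ per unit time. So w.h.p. the density reaches $1-C_1T$ within unit time. By the exponential martingale inequality, neither variable crosses a fixed interval against its drift during a time $e^{cN}$. Thus the process is not stopped, and $d$ stays above $1-2C_1T$. Finally, $R(x,y)\ge1-C\alpha\ge1-\epsilon$ for small $\delta$. ∎

## 6. Conclusions

In the region (7), the dilute paramagnet decays according to an exact Arrhenius law whose barrier is the thermodynamic one. The ruggedness of the landscape does not change the exponent, but it determines what is nucleated.

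The unstable continuation of the static line thereby acquires a dynamical meaning. It separates nuclei that belong to zero-complexity states from nuclei orthogonal to them. At low temperature the former grow directly into the ideal glass. The accessibility proposed in [1] therefore holds on the activated time scale, and inside the region where the glass is thermodynamically stable.

Three points remain open. Condition (7) is sufficient, and we do not claim that it is necessary. The growth stage is proved only at low temperature. The complexity of the nucleus exactly on the line $b_\dagger=b_s$ is not treated.

## Appendix A. Compressibility

For $b<b_s$, $w=b^2$ and so $K=p(p-1)b^2$. For $b>b_s$, put

$$n=\frac p2-1,\qquad a=\frac\theta{\theta_s},\qquad M=\frac p2\,\frac{1+\theta}{1-n\theta}>1.$$

By (2), $b\,\partial_b=-\frac{1+\theta}{1-n\theta}\,\theta\,\partial_\theta$, and hence

$$\frac K{b^2}=p(p-1)-\frac{p\,Q}{(1+\theta)^p},\qquad Q=M(2-a)-(1-a)>0.$$

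So $K/b^2$ jumps down at $b_s$. Differentiating in $\theta$,

$$pQ-(1+\theta)Q'=pM(2-a)\frac{1-2n\theta}{2-2n\theta}-p(1-a)+(M-1)\frac{1+\theta}{\theta_s}.$$

Since $2n\theta\le a$, the first fraction is at least $(1-a)/(2-a)$. The right side is therefore positive. Thus $Q/(1+\theta)^p$ decreases in $\theta$, and $K/b^2$ decreases in $b$.

It remains to show that $K>1+p^2/4$ for $b\ge b_s$.

For $p\ge4$, convexity of $F$ and (3) give

$$K\ge\tfrac12p(p-2)w\ge\tfrac34p(p-2)>1+p^2/4 .$$

For $p=3$ we have $q_s>5/8$, so $\kappa<3/4$ and $\theta<3/5$. By (2), $w=\frac{1+\kappa}{3\theta}+\frac\kappa2+\frac{\kappa\theta}6$. Using $\frac{1+\theta}{1-\theta/2}\ge1+\frac32\theta$,

$$bw'=\frac{1+\theta}{1-\theta/2}\Big(\frac{1+\kappa}{3\theta}-\frac{\kappa\theta}6\Big)\ge w+\frac12-\frac{\kappa\theta}6\Big(2+\frac32\theta\Big)\ge w+0.28 .$$

Hence $K=\frac92bw'-3w\ge\frac32w+1.26>13/4$.

## Appendix B. Free energy along the path

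We prove (11). Here $b,w,u$ stand for $b_\dagger,w_\dagger,u_\dagger$. Put

$$\ell=1-\lambda,\qquad \zeta=\ell-\omega\eta,\qquad \Lambda=(1+pw)\omega,\qquad P(\ell)=2(1-\ell)^{p/2}-2+p\ell .$$

By (6), $2\mu d_\dagger=1-u+pw$. Substituting (10) with $\eta_0=0$ into (8) gives

$$2(\Psi-\psi_\dagger)=\underbrace{\log(\lambda+\eta)+\ell-\Lambda\eta}_{I}+wP(\ell)-[\,u\zeta-\log(1+u\zeta)\,].\tag{14}$$

**Bound on $\Lambda$.** If $b\ge b_s$, then (1) and (2) give $\omega=(1-q)e^{-k}$. Since $\kappa\le2k$,

$$\Lambda=[(1-q)(1+pk)+q(1+\kappa)]e^{-k}\le(1+pk)e^{-k}.$$

If $b\le b_s$, then $\Lambda=(1+pb^2)e^{-b^2}$. In both cases $\Lambda\le pe^{-1+1/p}\le0.514\,p$, so $\Lambda-1\le0.55(p-2)$.

**The range $0\le\ell\le1$.** For $\ell\le1/3$, we have $I=\log(1-\ell)+\ell\ge-0.65\,\ell^2$. For $\ell\ge1/3$,

$$I=\log\tfrac23+\tfrac13-(\Lambda-1)(\ell-\tfrac13)\ge-(p-2)(0.55\,\ell-0.111)\ge-0.7(p-2)\ell^2 .$$

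Next, $P\ge\frac34(p-2)\ell^2$. For $p=3$ this follows from $P''\ge3/2$. For $p\ge4$, $P''$ is non-increasing, so $P/\ell^2\ge P(1)=p-2$. Therefore

$$I+P\ge0,\qquad\text{and}\qquad I+P\ge0.56\ \text{ at }\ell=1.\tag{15}$$

Since $0\le\zeta\le\ell$, it remains to prove

$$(w-1)P(\ell)\ge u\ell-\log(1+u\ell).$$

The right side increases with $u$, so by (7) we may assume $u^2=\frac12p(p-2)(w-1)$. By (3), $w-1\ge(p-2)/p$, and thus $u\ge n=p/2-1$. Both sides vanish at $\ell=0$. Using $(1-\ell)^n\le1/(1+n\ell)$, their derivatives satisfy

$$(w-1)P'=u^2\,\frac{1-(1-\ell)^n}n\ge\frac{u^2\ell}{1+n\ell}\ge\frac{u^2\ell}{1+u\ell}.$$

This proves $\Psi\ge\psi_\dagger$ for $\lambda\le1$.

**The range $\ell<0$.** Here $\eta=0$. At $\ell=0$ the right side of (14) and its derivative vanish. Its second derivative there is $\frac12p(p-2)w-1-u^2$, which is positive by (7). So $\Psi\ge\psi_\dagger$ up to $\lambda=d_1/d_\dagger$ if $d_1$ is close to $d_\dagger$.

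In the setting of Theorem 3, $w\to\infty$ and $P\ge c\ell^2$, while the other terms remain $O(\ell^2)$. So the inequality holds for any fixed $d_1\in(d_*,1)$ once $T$ is small.

**The dilute end.** At $\lambda=0$ we have $v=d<d_\dagger$ and $E=0$. Since $F\ge0$, this gives $\Psi\le\psi(d)\le\psi(d_-)$. By (15), $\Delta\ge0.28$.

By Theorem 1, $p(p-1)b_-^2\le1+u_-^2$ and $u_-\le p/2\le p-1$. Hence

$$2\mu d_-=1-u_-+pb_-^2\le1+\frac1{p-1}\le\frac32 .$$

By (7), $u\le pw/\sqrt8$, and by (3), $pw\ge4$. So $2\mu d_\dagger=1-u+pw>7/2$. It follows that $d_-<3/7$ and $u_-<3/4$. Therefore $b_-^2\le25/96<0.28\le\Delta$. ∎

## Appendix C. States of the ordinary model

### C.1. Wells

In the Kac–Rice formula [9], the Hessian at a critical point $y$ is asymptotically $\sqrt{p(p-1)}\,W-pH(y)/N$. Here $W$ is a GOE matrix with spectral edge $2$. Since $\kappa<1$, we have $pE_0>2\sqrt{p(p-1)}$.

An eigenvalue at a fixed distance above the edge costs a factor $e^{-cN}$. The mean number of critical points above $N(E_0-\epsilon_0)$ is at most $e^{C\epsilon_0N}$. So for small $\epsilon_0$, w.h.p. all these points have Hessian at most $-c_0<0$.

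By the third derivative bound, within distance $c\sqrt N$ of any such $y$,

$$H(y)-H(x)\ge c|x-y|^2,\qquad |\nabla_SH(x)|^2\ge c\,[H(y)-H(x)].$$

Consequently, for small $\alpha$, each connected component of $\{H\ge N(E_0-\alpha)\}$ lies within $C\sqrt{\alpha N}$ of its maximum point. That point is its only critical point.

### C.2. Proof of Lemma 3

Let $\Theta(q)$ be $\frac12\log(1-q)$ plus the limiting free energy, at inverse temperature $b$, of the spherical model with covariance $N\xi_q$.

We use Subag's uniform bound on replicated band free energies [14, Sections 1.1–1.2]. Given $\eta>0$ and a compact subset of $(0,1)$, there are $j$ and $\delta$ with the following property. W.h.p., for all $m$ with $q=|m|^2/N$ in that subset,

$$\frac1{Nj}\log\int_{\mathcal T(m)}e^{b\sum_iH(x_i)}\le\frac{bH(m)}N+\Theta(q)+\eta .\tag{16}$$

Here $\mathcal T(m)\subset S^j$ is the set where all $R(x_i,m)$, and all $R(x_i,x_{i'})$ with $i\ne i'$, are within $\delta$ of $q$.

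The continuous function $\Gamma(q)=F(b)-bE_0q^{p/2}-\Theta(q)$ is nonnegative, and it vanishes at $q_b$ when $b\ge b_s$ [8, 14].

**Step 1: $\Gamma$ has no other zero in $(0,1)$.** Let $\chi(a)$ be the integral over $[a,1]$ of the Parisi distribution function at $b$. As in [14], use the restriction of that function to $[q,1]$ as a trial function in the Crisanti–Sommers formula [2, 15] for $\Theta(q)$. An integration by parts gives

$$F(b)-\Theta(q)\ge\frac12\int_0^q\Big[p(p-1)b^2a^{p-2}\chi(a)+\frac1{\chi(a)}\Big]da .$$

By [16], $E_0$ is the minimum of $\frac12\int_0^1[p(p-1)a^{p-2}\phi+1/\phi]\,da$ over nonnegative, non-increasing, concave $\phi$. The minimizer $\phi_*$ is unique by strict convexity. After rescaling, $\Gamma(q)=0$ forces

$$bq^{p/2-1}\chi(qa)=\phi_*(a)\qquad(0\le a\le1).$$

At $a=0$ this determines $q$. If $b\le b_s$, then $\chi(a)=1-a$, and the identity determines both $b$ and $q$. So there is no zero when $b<b_s$.

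**Step 2: subsets of a cap.** Fix $\rho>0$ and $v\in S$. Suppose that $A\subset\{R(\cdot,v)\ge\rho\}$ has $G_b(A)\ge e^{-cN}$.

Colour each pair of points by the short interval, in a fixed partition of $[-1,1]$, that contains their overlap. By Ramsey's theorem, $n$ independent samples from $G_b(\cdot|A)$ are monochromatic with a probability bounded below independently of $N$ and $A$. By Fubini's theorem we can fix $n-j$ of them so that the same lower bound holds for the other $j$.

Let $m$ be the mean of the fixed samples. For large $n$ and short intervals, the other $j$ samples then lie in $\mathcal T(m)$. We have $q\ge\rho^2$, because $R(m,v)\ge\rho$. Also $q$ stays away from one, because caps of small radius have $G_b$-measure below $e^{-N}$. Now (16) gives

$$\Gamma(q)+bq^{p/2}\Big[E_0-\frac{H(m/\sqrt q)}N\Big]\le c+2\eta .$$

Take $c$, $\eta$ and $\delta$ small. For $b<b_s$ this contradicts Step 1, which proves (i).

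For $b>b_s$ it forces $q$ to be close to $q_b$. By C.1, it also forces $m/\sqrt q$ to be close to a point of $\mathcal C_\epsilon$. Hence $A$ meets $\mathcal B_\epsilon$. So for each $\rho$ there is $c_\rho>0$ such that w.h.p.

$$G_b\big(\{R(\cdot,v)\ge\rho\}\setminus\mathcal B_\epsilon\big)\le e^{-c_\rho N}\qquad\text{for all }v\in S.\tag{17}$$

**Step 3: the whole complement.** Let $b>b_s$ and $A=S\setminus\mathcal B_\epsilon$. Suppose that $G_b(A)\ge e^{-cN}$ with a probability that does not tend to zero. Take an independent copy $\tilde H$ of $H$ and put

$$U=\int e^{\sqrt\lambda\,\tilde H}\,dG_b(\cdot|A).$$

Given $H$, we have $\mathbb EU=e^{N\lambda/2}$. By (17), if $\lambda+c<c_\rho$, then $\mathbb EU^2\le2e^{N\lambda\rho^p}(\mathbb EU)^2$.

The function $\log U$ is $\sqrt{N\lambda}$-Lipschitz in the couplings of $\tilde H$. The Paley–Zygmund inequality and Gaussian concentration therefore give, w.h.p.,

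$$N^{-1}\log U\ge\lambda\big(\tfrac12-2\rho^{p/2}\big).$$

Since $bH+\sqrt\lambda\,\tilde H$ has the law of $\sqrt{b^2+\lambda}\,H$, we obtain

$$F\big(\sqrt{b^2+\lambda}\big)\ge F(b)-c+\lambda\big(\tfrac12-2\rho^{p/2}\big).$$

The left side equals $F(b)+\lambda w/(2b^2)+o(\lambda)$, and $w<b^2$ by (2). Choosing $\rho$, then $\lambda$, then $c$ small gives a contradiction. This proves (ii). ∎
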